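# A necessary and sufficient condition for the dimension-free bilinear embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morelato and Poggio proved a dimension-free bilinear embedding for divergence-form operators under a pointwise condition on the coefficients. We prove it under a strictly weaker integral condition, which allows unbounded complex lower-order terms. For an operator paired with its adjoint, we show that this condition is also necessary. The proof uses no Bellman function and gives multilinear embeddings as well. We also settle the pairs of boundary conditions that Morelato and Poggio exclude. Finally, in fixed dimension and for Dirichlet conditions, we find the optimal range of exponents up to endpoints.

## 1. Setting and results

### 1.1 The operators

Let $\Omega\subset\mathbb R^d$ be any nonempty open set, let $1<p<\infty$, and let $q=p'$.

A closed space $\mathscr V$ with $W^{1,2}_0(\Omega)\subset\mathscr V\subset W^{1,2}(\Omega)$ is *admissible* if $G(u)\in\mathscr V$ for every $u\in\mathscr V$ and every Lipschitz $G:\mathbb C\to\mathbb C$ with $G(0)=0$. For admissible $\mathscr V\subset\mathscr U$, we call $\mathscr V$ an *ideal* in $\mathscr U$ if $hu\in\mathscr V$ for all bounded $h\in\mathscr U$ and bounded $u\in\mathscr V$.

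The standard boundary conditions, with $\Sigma\subset\partial\Omega$ closed, are:

- (a) $W_0^{1,2}(\Omega)$;
- (b) $W^{1,2}(\Omega)$;
- (c) the closure of $\{u\in W^{1,2}(\Omega):\operatorname{dist}(\operatorname{supp}u,\Sigma)>0\}$;
- (d) the closure $W^{1,2}_\Sigma(\Omega)$ of $C_c^\infty(\mathbb R^d\setminus\Sigma)|_\Omega$.

All four are admissible. Types (a)–(c) are ideals in $W^{1,2}(\Omega)$, and types (a) and (d) are ideals in $W^{1,2}_\emptyset(\Omega)$; see §2.

We study
$$Lu=-\operatorname{div}(A\nabla u)+b\cdot\nabla u-\operatorname{div}(cu)+Vu$$
with complex measurable coefficients. Fix $0\le m\in L^1_{\rm loc}(\Omega)$ and put, with $0/0=0$,
$$Du=(\nabla u,m^{1/2}u),\qquad 
\mathbf A=\begin{pmatrix}A&m^{-1/2}c\\ m^{-1/2}b^{T}&m^{-1}V\end{pmatrix}.$$
We assume that $\mathbf A$ has operator norm at most $\Lambda$ a.e. If $A\in L^\infty$, $b,c\in L^2_{\rm loc}$ and $V\in L^1_{\rm loc}$, one can always take $m=|b|^2+|c|^2+|V|$. The form of $L$ is
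$$\mathfrak a(u,v)=\int_\Omega\langle \mathbf ADu,Dv\rangle,\qquad 
\mathcal D=\{u\in\mathscr V:m^{1/2}u\in L^2\},$$
where $\mathscr V$ is admissible. Write
$$e_p(u)=|u|^{p-2}|Du|^2\mathbf 1_{\{u\ne0\}},\qquad E_p(u)=\int_\Omega e_p(u).$$
Call $(u,v)\in\mathcal D\times\mathcal D$ a *$p$-pair* if $v=|u|^{p-2}u$. Our condition is that, for some $\mu>0$,
$$\operatorname{Re}\mathfrak a(u,v)\ge\mu E_p(u)\quad\text{for every $p$-pair }(u,v).\tag{$C_p$}$$
This is a strict form of the $L^p$-dissipativity of Cialdea and Maz'ya [CM]. A similar condition for systems appears in [DLP].

**Every operator below is assumed to satisfy $(C_2)$.** It then generates a semigroup $T_t=e^{-tL}$ on $L^2$. For two operators $L_1,L_2$, the *bilinear embedding* is
$$\int_0^\infty\!\!\int_\Omega|D_1T^1_tf|\,|D_2T^2_tg|\le C\|f\|_p\|g\|_q,
\qquad f\in L^2\cap L^p,\ g\in L^2\cap L^q.\tag{BE}$$

### 1.2 Previous results

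Dimension-free versions of (BE) were proved by Dragičević and Volberg [DV] for real matrices, and by Carbonaro and Dragičević [CD1–CD3] for $p$-elliptic matrices. Poggio [P1, P2] added first-order terms and negative potentials separately.

The strongest result I know is that of Morelato and Poggio [MP, Theorem 1.7]. It gives (BE), with $m=|V|$, under these assumptions:

- The coefficients $b,c$ are bounded, and $V$ is real and strongly subcritical.
- Both operators lie in a class $\mathcal{BP}_p$. This imposes pointwise inequalities at both $p$ and $q$, and forces $|b|+|c|\lesssim V_+^{1/2}$.
- Both boundary conditions are among (a)–(c), or both are among (a) and (d).

The trilinear embedding of [CDKS] on open sets requires all three matrices to be $\max_j p_j$-elliptic. Improving it is described in [MP] as a long-term aim. On $\mathbb R^d$ without lower-order terms, dimension-dependent embeddings beyond $p$-ellipticity follow from [AHM].

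The paper [MP] announces a sequel on the functional calculus for unbounded $b,c$ and complex $V$, which I have not seen. Attributions other than to [MP] are from memory.

### 1.3 New results

**Theorem A.** Let $n\ge2$, $1<p_j<\infty$ and $\sum_{j=1}^n1/p_j=1$. Let $L_j$ satisfy $(C_2)$ and $(C_{p_j})$, with constants $\mu,\Lambda$. Suppose that all $\mathscr V_j$ lie in one admissible space $\mathscr U$, and that $\mathscr V_j$ is an ideal in $\mathscr U$ whenever $j\in\{1,2\}$ and $p_j>2$. Then, for $f_j\in L^2\cap L^{p_j}$,
$$\int_0^\infty\!\!\int_\Omega|D_1T^1_tf_1|\,|D_2T^2_tf_2|\prod_{j=3}^n|T^j_tf_j|
\le C\prod_{j=1}^n\|f_j\|_{p_j}.$$
The constant depends only on $p_1,\dots,p_n,\mu,\Lambda$.

The case $n=2$ strictly contains the main theorem of [MP]; see §7. For $n=3$ without lower-order terms, it suffices that the $j$-th matrix be $p_j$-elliptic.

To state the converse, let $L^{[n]}=\sum_{j=1}^nL_{x_j}$ be the Cartesian power of $L$ on $\Omega^n$, with $m$ replaced by $\sum_jm(x_j)$. It has the same constants $\mu,\Lambda$ as $L$; see §6.

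**Theorem B.** The following are equivalent.

1. $L$ satisfies $(C_p)$.
2. (BE) holds for the pairs $(L^{[n]},(L^{[n]})^*)$ with a constant independent of $n$.
3. $(T_t)$ is contractive on $L^r$ for all $r$ in a neighbourhood of $p$.

In that case $\|\sup_t|T_tf|\|_p\le C\|f\|_p$. Moreover, on $L^p$ the operator $L$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$, and maximal regularity.

For $p$-elliptic operators without lower-order terms, the maximal inequality is due to [CD4].

**Theorem C.** Let $p>2$, let $L_1$ satisfy $(C_p)$, and let $L_2$ satisfy $(C_q)$. Then (BE) holds for every combination of the types (a)–(d), except possibly when $\mathscr V_1$ has type (d) and $\mathscr V_2$ has type (b) or (c). In these cases it can fail for every $p>2$, even for real symmetric operators in $\mathcal{BP}_p$.

**Theorem D.** Let $L_1,L_2$ satisfy only $(C_2)$, with boundary conditions of any of the types (a)–(d). Let $1\le q_0<q<2$ and suppose that
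$$\|T^2_t\|_{q_0\to2}\le Kt^{-\frac d2(\frac1{q_0}-\frac12)},\qquad t>0.\tag{1.1}$$
Then (BE) holds, with a constant that may depend on $d$. If $\mathscr V_2=W_0^{1,2}(\Omega)$, then (1.1) holds in each of the following cases:

- (α) $\sup_t\|T_t^2\|_{q_0\to q_0}<\infty$;
- (β) $d\ge3$, $L_2$ satisfies $(C_r)$ for some $r\le2$, and $q_0'=r'd/(d-2)$.

In particular, for Dirichlet conditions, the exponents for which $(L,L^*)$ satisfies (BE) are, up to endpoints, those for which $(T_t)$ is uniformly bounded on $L^p$.

Thus for Dirichlet conditions and $d\ge3$, the hypothesis of [MP] at an exponent $p_0\ge2$ already gives (BE) whenever $\max(p,q)<p_0d/(d-2)$.

**Method.** The Nazarov–Treil Bellman function couples two solutions $u,v$ through the weight $\max\{|u|^{p-2},|v|^{2-q}\}$. We replace $|v|$ by a majorant that *decreases in time* and obeys the same energy bound. The equation for $v$ then never has to be tested against a function involving $u$.

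## 2. Preliminaries

In §§2–5, constants depend only on the exponents, $\mu$ and $\Lambda$.

### Sobolev facts

We repeatedly use weak compactness: if a bounded sequence in $\mathscr V$ or $\mathcal D$ converges in $L^2$, its limit lies in that space.

This proves the claims about (a)–(d). Approximate $u$ and $h$ from the defining classes, and truncate the approximants radially when $u,h$ are bounded. Compositions and products of the approximants lie in $\mathscr V$, by mollification in cases (a) and (d). They are bounded in $W^{1,2}$ and converge in $L^2$. The same argument shows that all four types are stable under multiplication by bounded Lipschitz functions on $\mathbb R^d$.

Every admissible space is an ideal in itself, since $4hu=(h+u)^2-(h-u)^2$.

Put $Nu=(\operatorname{sgn}u\,\nabla|u|,0)$. Pointwise, $\operatorname{Re}\langle Du-Nu,Nu\rangle=0$. Also $Du=0$ a.e. on $\{u=0\}$.

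Let $\gamma\ge0$ be continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $\gamma(0)=0$. Suppose that $u$ and $w=\gamma(|u|)\operatorname{sgn}u$ lie in $\mathcal D$; for $w$ this is automatic if $\gamma$ is Lipschitz. The chain rule on lines gives
$$Dw=\frac{\gamma(|u|)}{|u|}(Du-Nu)+\gamma'(|u|)Nu\quad\text{a.e. on }\{u\ne0\}.\tag{2.1}$$
Hence every $p$-pair satisfies
$$\min(1,p-1)\,e_p(u)\le|Du||Dv|\le p\,e_p(u).\tag{2.2}$$

Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$, $|\chi'|\le1$ and $\chi=1$ near $0$. For $\nu\ge1$ put $\chi_\nu(s)=\chi(\nu^{-1}\log s)$. Then $\chi_\nu\to1$ on $(0,\infty)$ and $s|\chi_\nu'(s)|\le1/\nu$.

**Lemma 1.**

(i) If $u\in\mathcal D\cap L^p$ and $E_p(u)<\infty$, then $w=|u|^{p/2-1}u\in\mathcal D$ and $|Dw|^2\simeq e_p(u)$. In particular $|u|^{p/2}\in\mathscr V$.

(ii) Let $\phi_j\in\mathscr V$ be real, with $\sum_j\|\nabla\phi_j\|_2^2<\infty$. Let $\psi$ be $\sup_j|\phi_j|$ or $(\sum_j\phi_j^2)^{1/2}$. If $\psi\in L^2$, then $\psi\in\mathscr V$ and $\|\nabla\psi\|_2^2\le\sum_j\|\nabla\phi_j\|_2^2$.

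(iii) Let $\mathscr V$ be an ideal in $\mathscr U$. Let $h:[0,\infty)^2\to\mathbb R$ be bounded and Lipschitz, with $h(s,r)$ equal to a constant $h_\infty$ for $s\ge R$. If $u\in\mathcal D$, $0\le M\in\mathscr U$ and $H=h(|u|,M)$, then $Hu\in\mathcal D$ and $D(Hu)=HDu+(u\nabla H,0)$.

*Proof.* (i) By (2.1), the functions $\chi_\nu(|u|)w$ are bounded in $\mathcal D$. They converge to $w$ in $L^2$, so $w\in\mathcal D$. Now apply (2.1) to $w$.

(ii) For two functions, $\psi$ is a $1$-Lipschitz function of $\phi_1+i\phi_2$. Use induction and weak compactness.

(iii) The function $H-h(0,0)$ is a bounded Lipschitz function of $|u|+iM\in\mathscr U$, so it lies in $\mathscr U$. The ideal property and the identity
$$Hu=h_\infty u+(H-h_\infty)\min(|u|,R)\operatorname{sgn}u$$
give $Hu\in\mathscr V$. The rest follows from the boundedness of $H$ and the Leibniz rule. ∎

### Facts about the form

By (2.2), $L$ satisfies $(C_p)$ if and only if $L^*$ satisfies $(C_q)$. Also by (2.2), if $L$ satisfies $(C_2)$ and $(C_p)$, then so does $e^{i\alpha}L$, with constant $\mu/2$, for
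$$|\alpha|\le\varepsilon:=\frac{\mu}{2p\Lambda}<\frac12.$$

We use two standard facts [O, Chapter 1].

- For $f\in L^2$, the map $z\mapsto T_zf$ is holomorphic into $\mathcal D$ on $|\arg z|<\arcsin(\mu/\Lambda)$, and $\|T_zf\|_2\le\|f\|_2$ there.
- For $f\in\mathcal D$, we have $T_tf\to f$ in $\mathcal D$ as $t\to0$. Indeed, $(T_t)$ extends to a $C_0$-semigroup on the antidual $\mathcal D'$ whose generator has domain $\mathcal D$.

The second fact gives
$$\langle T_tf,g\rangle=\langle f,g\rangle-t\,\mathfrak a(f,g)+o(t),\qquad f,g\in\mathcal D.\tag{2.3}$$

Suppose $G(x,\cdot)$ is the real gradient of $F(x,\cdot):\mathbb C\to\mathbb R$, both vanish at $0$, and $G(x,\cdot)$ is Lipschitz uniformly in $x$. By Taylor's formula, $u\mapsto\int F(x,u)$ is $C^1$ on $L^2$. So if $u(t)=T_{tz}f$ and $G(\cdot,u(t))\in\mathcal D$, then
$$\frac d{dt}\int_\Omega F(x,u(t))=-\operatorname{Re}\big[z\,\mathfrak a(u,G(\cdot,u))\big].\tag{2.4}$$
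For $h,M$ as in Lemma 1(iii), this applies to
$$F(x,\zeta)=\int_0^{|\zeta|}s\,h(s,M(x))\,ds,\qquad G(x,\zeta)=h(|\zeta|,M(x))\zeta.$$

Finally, let $H\in W^{1,2}_{\rm loc}$ be real and bounded, with $u,Hu,H^2u\in\mathcal D$. Put $X=D(Hu)$ and $Z=(u\nabla H,0)$. Then $HDu=X-Z$ and
$$\mathfrak a(u,H^2u)=\int\langle\mathbf A(X-Z),X+Z\rangle.$$
By $(C_2)$ for $Hu$, the real part is at least $\mu\|X\|_2^2-2\Lambda\|X\|_2\|Z\|_2-\Lambda\|Z\|_2^2$. This gives the Caccioppoli inequality
$$\operatorname{Re}\mathfrak a(u,H^2u)\ge\frac\mu4\|HDu\|_2^2-C\|u\nabla H\|_2^2.\tag{2.5}$$

## 3. The energy estimate

**Lemma 2.** If $(C_p)$ holds, $f\in L^2\cap L^p$ and $|\alpha|\le\varepsilon$, then
$$\|T_{te^{i\alpha}}f\|_p\le\|f\|_p,\qquad 
\int_0^\infty E_p(T_{te^{i\alpha}}f)\,dt\le\frac{2}{p\mu}\|f\|_p^p.$$

*Proof.* We use the Yosida regularisation, which also underlies Nittka's criterion [N]. For $\delta>0$ define $\gamma_\delta(s)\ge0$ by $\gamma_\delta+\delta\gamma_\delta^{p-1}=s$. For $s>0$ we have $0<\gamma_\delta'\le1$. As $\delta\to0$, we have $\gamma_\delta(s)\to s$ and $\gamma_\delta'(s)\to1$.

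Let $u=T_tf$, $y=\gamma_\delta(|u|)\operatorname{sgn}u$ and $v=(u-y)/\delta$. Both $y$ and $v$ are Lipschitz functions of $u$, and $(y,v)$ is a $p$-pair. Hence
$$\operatorname{Re}\mathfrak a(u,v)=\operatorname{Re}\mathfrak a(y,v)+\delta\operatorname{Re}\mathfrak a(v,v)\ge\mu E_p(y).$$
Apply (2.4) to $F_\delta(\zeta)=\int_0^{|\zeta|}\gamma_\delta^{p-1}\le|\zeta|^p/p$. This gives
$$\int F_\delta(u(t))+\mu\int_0^tE_p(y(s))\,ds\le\frac1p\|f\|_p^p.$$
By (2.1), $e_p(y)\to e_p(u)$ a.e. as $\delta\to0$. Fatou's lemma yields
$$\|T_tf\|_p^p+p\mu\int_0^tE_p(T_sf)\,ds\le\|f\|_p^p.$$
Apply this to $e^{i\alpha}L$, with $\mu/2$ in place of $\mu$. ∎

## 4. A majorant that decreases in time

A *$\mathscr U$-weight* is a sequence $\Phi=(\Phi_k)_{k\in\mathbb Z}$ in $\mathscr U$ such that $0\le\Phi_{k+1}\le\Phi_k$ and
$$[\Phi]^2:=\sup_k\|\Phi_k\|_2^2+\sum_k2^k\|\nabla\Phi_k\|_2^2<\infty.$$
Write $\Phi(t)=\Phi_k$ for $2^k\le t<2^{k+1}$. We will use the identity
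$$\sum_k2^k\sum_{j\ge k}a_j=2\sum_j2^ja_j\qquad(a_j\ge0).\tag{4.1}$$

**Proposition 3.** If $(C_p)$ holds and $f\in L^2\cap L^p$, there is a $\mathscr V$-weight $\Phi$ with
$$[\Phi]^2\le C\|f\|_p^p,\qquad |T_tf|^{p/2}\le\Phi(t)\ \text{ a.e., for every }t>0.$$

*Proof.* Normalise $\|f\|_p=1$. Put
$$\mathcal R=\{z:\tfrac12<|z|<3,\ |\arg z|<\varepsilon\},$$
$$\phi(z)=|T_zf|^{p/2},\qquad S(z)=\sum_{k\in\mathbb Z}2^kE_p(T_{2^kz}f).$$
Integrals over $\mathcal R$ are with respect to area. The intervals $(2^{k-1},3\cdot2^k)$ overlap at most three times. Polar coordinates and Lemma 2 therefore give
$$\int_{\mathcal R}S\le9\int_{-\varepsilon}^{\varepsilon}\int_0^\infty E_p(T_{te^{i\alpha}}f)\,dt\,d\alpha\le C.\tag{4.2}$$

**Step 1: a lacunary maximal inequality.** We claim that, for $z\in\mathcal R$,
$$\big\|\sup_k\phi(2^kz)\big\|_2^2\le C(1+S(z)).\tag{4.3}$$
We may assume $S(z)<\infty$. Fix $\ell\in\mathbb N$. For $|k|\le\ell$ put
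$$\phi_k=\phi(2^kz),\qquad M_k=\max_{k\le j\le\ell}\phi_j.$$
By Lemma 1(i),(ii) and (4.1), $M_k\in\mathscr V$ and
$$\sum_k2^k\|\nabla M_k\|_2^2\le CS(z).\tag{4.4}$$

We use a variant of the pathwise proof of Doob's inequality [ABPST]. Let $U(s,r)=(2s-r)_+^2$. Then
$$M_k^2-M_{k+1}^2\le U(\phi_k,M_{k+1})-U(\phi_k,M_k).$$
Indeed, both sides vanish where $M_k=M_{k+1}$. Elsewhere $\phi_k=M_k$, and the right side equals $(M_k-M_{k+1})(3M_k-M_{k+1})$. Summing, and using $U\ge0$ and $U(\phi_\ell,M_\ell)=\phi_\ell^2$, we get
$$M_{-\ell}^2\le2\phi_\ell^2+\sum_{k=-\ell}^{\ell-1}\big[U(\phi_k,M_{k+1})-U(\phi_{k+1},M_{k+1})\big].\tag{4.5}$$

To estimate one bracket, let $M=M_{k+1}$, $u(t)=T_{tz}f$, and
$$h_\nu(s,r)=2p\,\chi_\nu(s)s^{p-2}(2-rs^{-p/2})_+.$$
This function is Lipschitz with compact support, so Lemma 1(iii) applies with $\mathscr U=\mathscr V$. Moreover, $\int_0^s\tau h_\nu(\tau,r)\,d\tau$ lies in $[0,4s^p]$ and tends to $U(s^{p/2},r)$ as $\nu\to\infty$.

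Let $H=h_\nu(|u|,M)$. Where $H\neq0$ we have $M<2|u|^{p/2}$, and so, uniformly in $\nu$,
$$|D(Hu)|\le C\big(|u|^{p-2}|Du|+|u|^{p/2-1}|\nabla M|\big).$$
Where $H=0$ we have $D(Hu)=0$ a.e. Thus
$$|z\,\mathfrak a(u,Hu)|\le C\big(E_p(u)+\|\nabla M\|_2^2\big).$$
Integrate (2.4) over $[2^k,2^{k+1}]$ and let $\nu\to\infty$. By dominated convergence,
$$\int_\Omega\big[U(\phi_k,M)-U(\phi_{k+1},M)\big]\le C\int_{2^k}^{2^{k+1}}E_p(T_{tz}f)\,dt+C2^k\|\nabla M\|_2^2.$$
Now (4.5), (4.4) and Lemma 2 give $\|M_{-\ell}\|_2^2\le C(1+S(z))$. Letting $\ell\to\infty$ proves (4.3).

**Step 2: all times.** Define
$$\psi_k=\Big(\frac4{\pi\varepsilon^2}\int_{\mathcal R}\phi(2^kz)^2\Big)^{1/2}.$$
If $2^k\le t<2^{k+1}$, the disc with centre $2^{-k}t$ and radius $\varepsilon/2$ lies in $\mathcal R$. The mean value property of $z\mapsto T_{2^kz}f$ and Jensen's inequality give $|T_tf|^{p/2}\le\psi_k$ a.e.

By (4.2) and Lemmas 1(i) and 2, the map $z\mapsto\phi(2^kz)$ belongs to $L^2(\mathcal R;\mathscr V)$. Expand it in a real orthonormal basis of $L^2(\mathcal R)$. Parseval's identity and Lemma 1(ii) show that $\psi_k\in\mathscr V$ and
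$$\|\nabla\psi_k\|_2^2\le C\int_{\mathcal R}\|\nabla\phi(2^kz)\|_2^2.$$
Hence $\sum_k2^k\|\nabla\psi_k\|_2^2\le C$, by (4.2). Integrating (4.3) over $\mathcal R$ gives $\|\sup_k\psi_k\|_2^2\le C$.

By Lemma 1(ii) and (4.1), the sequence $\Phi_k=\sup_{j\ge k}\psi_j$ is the required weight. ∎

## 5. Proof of Theorem A

**Proposition 4.** Let $p>2$, assume $(C_p)$, and let $\mathscr V$ be an ideal in $\mathscr U$. For every $\mathscr U$-weight $\Phi$ and every $f\in L^2\cap L^p$,
$$\int_0^\infty\!\!\int_\Omega\Phi(t)^{2-4/p}|DT_tf|^2\le C\big(\|f\|_p^p+[\Phi]^2\big).$$

*Proof.* Put $\theta=1-2/p$, $u=T_tf$, and
$$\rho_\nu(s,r)=\min\{\nu,\max\{s^{p/2},r,1/\nu\}\}.$$
Let $\rho=\rho_\nu(|u|,\Phi)$ and $H=\rho^\theta$. By Lemma 1(iii), $Hu$ and $H^2u$ lie in $\mathcal D$.

On $\{\rho=\nu\}$ we have $\nabla\rho=0$ a.e. Elsewhere $|u|\le\rho^{2/p}$. Therefore
$$|u\nabla H|^2=\theta^2|u|^2\rho^{-4/p}|\nabla\rho|^2\le|\nabla\rho|^2\le Ce_p(u)+|\nabla\Phi|^2.\tag{5.1}$$

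Set
$$F_\nu(s,r)=\int_0^s\tau\rho_\nu(\tau,r)^{2\theta}\,d\tau,\qquad Y(t)=\int_\Omega F_\nu(|u(t)|,\Phi(t)).$$
Inside each dyadic interval, (2.4), (2.5) and (5.1) give
$$Y'(t)+\frac\mu4\|HDu\|_2^2\le C\big(E_p(u)+\|\nabla\Phi(t)\|_2^2\big).$$
At the points $2^k$, the function $Y$ can only jump downwards. This is because $F_\nu$ is nondecreasing in $r$ and $\Phi$ is nonincreasing in $t$. Also
$$0\le F_\nu(s,r)\le s^p+r^2+\nu^{-2\theta}s^2.$$
Integrating and using Lemma 2, we get for every $t_0>0$
$$\frac\mu4\int_{t_0}^\infty\|HDu\|_2^2\,dt\le C\big(\|f\|_p^p+[\Phi]^2\big)+\nu^{-2\theta}\|f\|_2^2.$$
Let $t_0\to0$ and $\nu\to\infty$. Since $\liminf_\nu H\ge\Phi^\theta$, Fatou's lemma finishes the proof. ∎

*Proof of Theorem A.* Normalise $\|f_j\|_{p_j}=1$. Put $u_j=T_t^jf_j$ and $\theta_j=1-2/p_j$. Let $\Phi$ be the sum of the $n$ weights given by Proposition 3. It is a $\mathscr U$-weight with $[\Phi]\le C$, and $|u_j|\le\Phi^{2/p_j}$ for all $j$.

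For $j=1,2$ we have
$$\iint_{\{\Phi>0\}}\Phi^{2\theta_j}|D_ju_j|^2\le C.\tag{5.2}$$
If $p_j>2$, this is Proposition 4. If $p_j\le2$, then $\theta_j\le0$, so the integrand is at most $e_{p_j}(u_j)$ and Lemma 2 applies.

On $\{\Phi=0\}$ we have $D_1u_1=0$ a.e. On $\{\Phi>0\}$ we have $\prod_{j\ge3}|u_j|\le\Phi^{\theta_1+\theta_2}$, because $\sum_{j\ge3}2/p_j=\theta_1+\theta_2$. The theorem follows from (5.2) and the Cauchy–Schwarz inequality. ∎

## 6. Proof of Theorem B

### Cartesian powers, and 1 ⇒ 2

Let $\mathscr V^{[n]}$ consist of those $F\in W^{1,2}(\Omega^n)$ whose slices in each variable $x_j$ almost all lie in $\mathscr V$. This space is closed and admissible. With $m^{[n]}=\sum_jm(x_j)$ we have $|DF|^2=\sum_j|D_{x_j}F|^2$. The form of $L^{[n]}$ is
$$\mathfrak a^{[n]}(F,G)=\sum_j\int_{\Omega^n}\langle\mathbf A(x_j)D_{x_j}F,D_{x_j}G\rangle.$$
It is of the type described in §1.1, with the same $\Lambda$. By Fubini's theorem, it inherits each condition $(C_r)$ from $L$, with the same $\mu$.

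So Theorem A, with $\mathscr U=\mathscr V^{[n]}$, proves 1 ⇒ 2.

### 2 ⇒ 1

Tensor powers were used in [CD1] to connect dimension-free bounds with contractivity. We extract more by looking at times of order $1/n$.

Let $K$ be the uniform constant and let $(f,g)$ be a nonzero $p$-pair. Normalise it so that $\langle f,g\rangle=\|f\|_p^p=\|g\|_q^q=1$. Put $u=T_tf$, $v=T_t^*g$, and
$$I(t)=\int_\Omega|Du||Dv|,\qquad J(t)=\int_\Omega|u||v|,\qquad\beta=\operatorname{Re}\mathfrak a(f,g).$$
By Fubini's theorem, $u^{\otimes n}$ and $v^{\otimes n}$ solve the Cauchy problems for $L^{[n]}$ and its adjoint, with data $f^{\otimes n}$ and $g^{\otimes n}$. By Cauchy–Schwarz,
$$|D(u^{\otimes n})|\,|D(v^{\otimes n})|\ge\sum_j(|Du||Dv|)(x_j)\prod_{i\ne j}|uv|(x_i).$$
Consequently
$$K\ge n\int_0^\infty I(t)J(t)^{n-1}dt=\int_0^\infty I(s/n)J(s/n)^{n-1}ds.$$

As $t\to0$ we have $I(t)\to I(0)$. Also, by (2.3),
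$$J(t)\ge\operatorname{Re}\langle T_{2t}f,g\rangle=1-2\beta t+o(t).$$
If $I(0)>0$, Fatou's lemma gives $K\ge I(0)\int_0^\infty e^{-2\beta s}ds$. Hence $\beta\ge I(0)/(2K)$. This also holds if $I(0)=0$, since then $\beta=0$. By (2.2), $(C_p)$ holds with constant $\min(1,p-1)/(2K)$.

### 1 ⇔ 3

Following [CM], define for $|\theta|<1$ and $w\in\mathcal D$
$$Q_\theta(w)=\operatorname{Re}\int\langle\mathbf A(Dw-\theta Nw),Dw+\theta Nw\rangle,\qquad
\kappa(\theta)=\inf_{Dw\ne0}\frac{Q_\theta(w)}{\|Dw\|_2^2}.$$
Test $(C_2)$ with $e^{i\tau x\cdot\xi}\varphi$, where $\varphi\in C_c^\infty(\Omega)$, and let $\tau\to\infty$. This shows that, a.e., $\operatorname{Re}\langle A\xi,\xi\rangle\ge0$ for all real $\xi$. The coefficient of $\theta^2$ in $Q_\theta(w)$ is therefore
$$-\operatorname{Re}\int\langle A\nabla|w|,\nabla|w|\rangle\le0.$$
So $\kappa$ is finite and concave, hence continuous. Also $\kappa(0)\ge\mu$.

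Let $\theta=1-2/r$. For an $r$-pair $(u,v)$, put $w=|u|^{r/2-1}u$. By (2.2), Lemma 1(i) and (2.1),
$$w\in\mathcal D,\qquad\|Dw\|_2^2\simeq E_r(u),\qquad\operatorname{Re}\mathfrak a(u,v)=Q_\theta(w).$$
Conversely, given $w\in\mathcal D$, put $w_\nu=\chi_\nu(|w|)^kw$, where $k(1-|\theta|)\ge1$. The functions $|w_\nu|^{\mp\theta}w_\nu$ are Lipschitz functions of $w$, so they form an $r$-pair. By (2.1) and dominated convergence, $Dw_\nu\to Dw$ and $Nw_\nu\to Nw$ in $L^2$.

Thus $\kappa(\theta)$ can be computed from $r$-pairs alone, and
$$(C_r)\iff\kappa(1-2/r)>0.$$
Continuity of $\kappa$ and Lemma 2 now give 1 ⇒ 3.

Suppose $(T_t)$ is contractive on $L^r$. For every $r$-pair, Hölder's inequality gives $\operatorname{Re}\langle T_tu,v\rangle\le\langle u,v\rangle$. By (2.3), $\operatorname{Re}\mathfrak a(u,v)\ge0$, so $\kappa(1-2/r)\ge0$. By concavity, $(C_p)$ holds for every $p$ strictly between $2$ and $r$. This proves 3 ⇒ 1.

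### Consequences

The maximal inequality, with the supremum taken in the lattice sense, follows from Proposition 3.

By Lemma 2 and density, $(T_z)$ extends to a holomorphic contraction semigroup on $L^p$ for $|\arg z|<\varepsilon$. We have $\langle LT_{2z}f,g\rangle=\mathfrak a(T_zf,(T_z)^*g)$. Theorem A, applied to $e^{\pm i\varepsilon/2}L$ and its adjoint, therefore gives
$$\int_0^\infty|\langle LT_{te^{\pm i\varepsilon/2}}f,g\rangle|\,dt\le C\|f\|_p\|g\|_q.$$
By [CDMY, Theorem 4.6 and Example 4.8], as used in [MP, §8.3], this estimate implies a bounded $H^\infty$-calculus on the closure of the range of $L$, for every angle greater than $(\pi-\varepsilon)/2$. A calculus of angle less than $\pi/2$ on $L^p$ implies maximal regularity, by the Dore–Venni theorem. ∎

## 7. Comparison with [MP], and proof of Theorem C

### Theorem A contains the theorem of [MP]

Let the coefficients belong to $\mathcal{BP}_p$. By [MP, (1.5) and Proposition 8.1(ii)], we have $|b|+|c|\le CV_+^{1/2}$. Moreover, for each $r\in\{2,p,q\}$ there are $\alpha\ge0$, $\sigma\in[0,1)$ and $\mu_0>0$ such that
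$$\int V_-|\phi|^2\le\alpha\int|\nabla\phi|^2+\sigma\int V_+|\phi|^2\qquad(\phi\in\mathscr V)\tag{7.1}$$
and, a.e. and for all $\xi\in\mathbb C^d$,
$$\operatorname{Re}\big\langle(A-\tfrac{\alpha rr'}4I)\xi,\mathcal J\xi\big\rangle+\operatorname{Re}\langle\bar b+\mathcal Jc,\xi\rangle+(1-\sigma)V_+\ge\mu_0(|\xi|^2+V_+).\tag{7.2}$$
Here $\mathcal J\xi=\xi+(r-2)\operatorname{Re}\xi$.

Take $m=|V|$. Then $\mathbf A$ is bounded, and by (7.1) $\mathcal D$ is the form domain of [MP].

Let $(u,v)$ be an $r$-pair. Put $\phi=|u|^{r/2}\in\mathscr V$, and $\xi=\nabla u/u$ on $\{u\neq0\}$. Then $\nabla v=v\mathcal J\xi$ and
$$|\nabla\phi|^2=\frac{r^2}4|u|^r|\operatorname{Re}\xi|^2\le\frac{rr'}4|u|^r\operatorname{Re}\langle\xi,\mathcal J\xi\rangle.$$
Multiplying (7.2) by $|u|^r$ and integrating gives
$$\operatorname{Re}\mathfrak a(u,v)\ge\mu_0\int|u|^r(|\xi|^2+V_+)+\int\big(\alpha|\nabla\phi|^2+\sigma V_+\phi^2-V_-\phi^2\big).$$
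By (7.1), the last integral is nonnegative, and the first integral also controls $\int V_-|u|^r$. Thus $(C_r)$ holds, with a dimension-free constant.

The boundary conditions of [MP] are covered by $\mathscr U=W^{1,2}(\Omega)$ or $\mathscr U=W_\emptyset^{1,2}(\Omega)$.

### The containment is strict

Let $d\ge3$, impose Dirichlet conditions, and take
$$L=-\Delta+b\cdot\nabla+iW,\qquad m=|x|^{-2}.$$
Here $b,W$ are real, $\operatorname{div}b=0$, and $|b|^2+|W|\le K|x|^{-2}$ with $K$ arbitrary.

For a $p$-pair, put $\phi=|u|^{p/2}\in W_0^{1,2}$. The lower-order terms contribute $\frac2p\int\phi\,b\cdot\nabla\phi=0$ to $\operatorname{Re}\mathfrak a(u,v)$. Hardy's inequality controls $\int m\phi^2$ by $\int|\nabla\phi|^2$. So $(C_p)$ holds for every $p$.

In contrast, if $b\ne0$ then $L$ lies in no class $\mathcal{BP}_p$, even when $W=0$ and $b$ is smooth with compact support.

### Proof of Theorem C

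For the positive statement, apply Theorem A. Take $\mathscr U=W^{1,2}(\Omega)$ if $\mathscr V_1$ has type (a)–(c), and $\mathscr U=W^{1,2}_\emptyset(\Omega)$ otherwise.

For the counterexample, fix $0<\gamma<1-2/p$ and let
$$\Omega=\bigcup_{j\ge0}\{x\in\mathbb R^2:2^{-j-1}<|x|<2^{-j}\}.$$
This set has full measure in the unit disc $\mathbb D$. Hence $\mathscr V_1=W^{1,2}_\emptyset(\Omega)$ is identified with $W^{1,2}(\mathbb D)$.

Let $L_1=-\operatorname{div}A\nabla$ with $m_1=0$, where $A$ is Meyers' matrix. It has eigenvalue $1$ in the radial direction and $\gamma^2$ in the angular direction. In polar coordinates,
$$-L_1=\partial_r^2+r^{-1}\partial_r+\gamma^2r^{-2}\partial_\vartheta^2.$$
Let $J_\gamma$ be the Bessel function, choose $k>0$ with $J_\gamma'(k)=0$, and put $f=J_\gamma(kr)e^{i\vartheta}$. Then $f\in W^{1,2}(\mathbb D)\cap L^\infty$.

Green's formula on $\{\delta<r<1\}$, against smooth test functions, shows that $L_1f=k^2f$. Indeed, the outer boundary term vanishes and the inner one is $O(\delta^\gamma)$. Near $0$ we have $|\nabla f|\ge|f|/r\ge cr^{\gamma-1}$.

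Let $L_2=-\Delta+1$ with $m_2=1$ and $\mathscr V_2=W^{1,2}(\Omega)$. This space has type (b), and also type (c) with $\Sigma=\emptyset$. Both operators lie in $\mathcal{BP}_p$.

For $\rho=2^{-j}$, the function $g=\mathbf 1_{\{|x|<\rho\}}$ is locally constant on $\Omega$. So $T^2_tg=e^{-t}g$ and $|D_2T_t^2g|=e^{-t}g$. For small $\rho$, the left side of (BE) is
$$\frac1{1+k^2}\int_{|x|<\rho}|\nabla f|\ge c\rho^{1+\gamma}.$$
The right side is a constant multiple of $\rho^{2/q}$. Since $1+\gamma<2/q$, (BE) fails as $\rho\to0$. ∎

## 8. Proof of Theorem D

This section adapts the classical Fefferman–Stein tent argument; compare [AHM]. The exponent in (β) is familiar from semigroup extrapolation [E]. Constants may now depend on $d$, $q_0$ and $K$. Functions are extended by zero outside $\Omega$.

### Off-diagonal bounds

We use Davies' method. Fix $t>0$, and let $\varphi$ be real, bounded and Lipschitz with $|\nabla\varphi|\le t^{-1/2}$. By the expansion preceding (2.5), for large $C_0$ the form
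$$\mathfrak a(e^{-\varphi}w,e^\varphi w)+C_0t^{-1}\|w\|_2^2$$
has real part and modulus both comparable to $\|Dw\|_2^2+t^{-1}\|w\|_2^2$. It is thus sectorial, uniformly in $t$ and $\varphi$. The standard bounds for its semigroup at time $t$ give
$$\|e^\varphi T_te^{-\varphi}\|_{2\to2}+\sqrt t\,\|e^\varphi DT_te^{-\varphi}\|_{2\to2}\le C.$$
For sets $E,F$ at distance $\delta$, take $\varphi=t^{-1/2}\min(\operatorname{dist}(\cdot,E),\delta)$. Then
$$\|\mathbf 1_FT_t\mathbf 1_E\|_{2\to2}+\sqrt t\,\|\mathbf 1_FDT_t\mathbf 1_E\|_{2\to2}\le Ce^{-\delta/\sqrt t}.\tag{8.1}$$
Fix $s\in(q_0,q)$. Riesz–Thorin interpolation with (1.1) gives
$$\|\mathbf 1_FT^2_t\mathbf 1_E\|_{s\to2}\le Ct^{-\frac d2(\frac1s-\frac12)}e^{-c\delta/\sqrt t}.\tag{8.2}$$

Normalise $\|f\|_p=\|g\|_q=1$, and put $u=T^1_tf$ and $v=T_t^2g$. Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator, and set
$$G=\mathcal M(|f|^2)^{p/2}+\mathcal M(|g|^s)^{q/s}.$$
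Since $p>2$ and $q>s$, we have $\int_{\mathbb R^d}G\le C$.

Split $f$ and $g$ over dyadic annuli. For every ball $B$ of radius $\rho$, and all $x$ and $t$, we obtain
$$\int_0^{\rho^2}\!\!\int_B|D_1u|^2\le C|B|\inf_BG^{2/p},\tag{8.3}$$
$$t^{-d/2}\int_{B(x,3\sqrt t)}|v(t)|^2\le CG(x)^{2/q}.\tag{8.4}$$
For (8.3), use Lemma 2 at exponent $2$ for $f\mathbf 1_{2B}$, and (8.1) for the annuli. For (8.4), use (8.2).

### Inside and outside a tent

For $\lambda>0$, the set $O=\{G>\lambda\}$ is open and has finite measure. Put
$$\delta(x)=\operatorname{dist}(x,O^c),\qquad \widehat O_\lambda=\{(t,x):\sqrt t\le\delta(x)\}.$$
By Vitali's lemma there are disjoint balls $B_i\subset O$ such that each ball $B(x,\delta(x))$, $x\in O$, lies in some $5B_i$. Summing (8.3) over the balls $5B_i$ gives
$$\iint_{\widehat O_\lambda}|D_1u|^2\le C\int_{\{G>\lambda\}}G^{2/p}.\tag{8.5}$$

Next let $H=\eta(\delta(x)/\sqrt t)$, where $\eta$ is smooth, $0\le\eta\le1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Then
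$$|\nabla H|^2+|\partial_tH|\le Ct^{-1}\mathbf 1_{\Gamma_t},\qquad\Gamma_t=\{\sqrt t\le\delta\le2\sqrt t\}.$$
Also $H\to\mathbf 1_{O^c}$ as $t\to0$. Differentiating $\|Hv\|_2^2$ and using (2.5), we get
$$\iint H^2|D_2v|^2\le C\int_{O^c}|g|^2+C\int_0^\infty\!\!\int_{\Gamma_t}|v|^2\,\frac{dt}t.$$

If $B(y,\sqrt t/2)$ meets $\Gamma_t$, then $\sqrt t/2\le\delta(y)\le5\sqrt t/2$. That ball then lies in $B(x_0,3\sqrt t)$ for some $x_0\in O^c$. Averaging over $y$ and using (8.4) gives
$$\int_{\Gamma_t}|v|^2\le C\lambda^{2/q}\big|\{y:\sqrt t/2\le\delta(y)\le5\sqrt t/2\}\big|.$$
The integral of this against $dt/t$ is at most $C\lambda^{2/q}|O|$. Since $|g|^2\le G^{2/q}$ a.e., we conclude that
$$\iint_{(\widehat O_\lambda)^c}|D_2v|^2\le C\int_{\mathbb R^d}\min(G,\lambda)^{2/q}.\tag{8.6}$$

Let $\Psi(t,x)=\inf_{B(x,\sqrt t)}G$, which lies in $(0,\infty)$. Then $\{\Psi>\lambda\}\subset\widehat O_\lambda\subset\{\Psi\ge\lambda\}$. Put $\theta=1-2/p=2/q-1$. Integrate (8.5) against $\lambda^{\theta-1}d\lambda$ and (8.6) against $\lambda^{-\theta-1}d\lambda$. This yields
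$$\iint\Psi^\theta|D_1u|^2+\iint\Psi^{-\theta}|D_2v|^2\le C\int G\le C.$$
The Cauchy–Schwarz inequality proves (BE).

### Dirichlet conditions

In case (α), use the Nash inequality on $W_0^{1,2}(\Omega)$:
$$\|w\|_2\le C\|\nabla w\|_2^\tau\|w\|_{q_0}^{1-\tau},\qquad\frac{\tau}{1-\tau}=d\Big(\frac1{q_0}-\frac12\Big).$$
If $\|g\|_{q_0}=1$, then $y(t)=\|T_t^2g\|_2^2$ satisfies $y'\le-cy^{1/\tau}$. Hence $y\le Ct^{-\tau/(1-\tau)}$, which is (1.1).

In case (β), Lemma 2, the preceding argument and duality give
$$\|(T_t^2)^*\|_{2\to r'}\le Ct^{-\frac d2(\frac12-\frac1{r'})}.$$
For $r=2$ this is just contractivity. Now apply Proposition 3 to $L_2^*$ at the exponent $r'$, and then Sobolev's inequality. For $2^k\le t<2^{k+1}$ we get
$$\|(T^2_t)^*h\|_{r'd/(d-2)}^{r'}\le\|\Phi_k\|_{2d/(d-2)}^2\le C\|\nabla\Phi_k\|_2^2\le Ct^{-1}\|h\|_{r'}^{r'}.$$
Composing these two bounds and dualising gives (1.1).

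By (α), the pair $(L,L^*)$ satisfies (BE) at every interior point $p$ of the interval on which $(T_t)$ is uniformly bounded. For $p<2$, exchange the two operators; for $p=2$, use Lemma 2.

Conversely,
$$\langle f-T_{2\tau}f,g\rangle=2\int_0^\tau\mathfrak a(T_tf,T_t^*g)\,dt.$$
So (BE) for $(L,L^*)$ with constant $C$ implies $\sup_t\|T_t\|_{p\to p}\le1+2\Lambda C$. ∎
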